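\documentclass{lmcs}
\usepackage{amsmath,amssymb}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\acc}{\mathsf{accept}}
\newcommand{\rej}{\mathsf{reject}}
\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\RP}{\mathrm{RP}}

\begin{document}

\title[Chains of Co-Büchi Automata]{Chains of Co-Büchi Automata: Limits of Canonization and Active Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chains of co-Büchi automata (COCOA), introduced by Ehlers and Schewe (2022), represent all $\omega$-regular languages canonically. Löding and Walukiewicz (2025) suggested them as a way to carry automata learning beyond the co-Büchi condition, and Ehlers (2026) showed that they can grow exponentially under intersection. We prove two impossibility theorems, assuming $\Ptime\neq\NP$. First, the growth cannot be avoided by choosing another normal form. No polynomial-time canonical form that translates efficiently to chains, or to nondeterministic Büchi automata, is both as succinct as COCOA and polynomially closed under intersection. Second, COCOA have no Angluin-style learning algorithm. This holds even if the hypotheses may be arbitrary chains or nondeterministic Büchi automata whose size is any fixed polynomial in the size of the target.
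\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the usefulness of deterministic finite automata comes from three facts. They have a canonical form that is computable in polynomial time. Boolean operations increase their size only polynomially. And they can be learned from membership and equivalence queries~\cite{Ang87}. One would like a model with the same three properties for $\omega$-regular languages. The obvious candidates fail early, since minimizing deterministic $\omega$-automata is NP-hard~\cite{Sch10,AE25}.

The situation changed when Abu Radi and Kupferman found a canonical form for history-deterministic co-Büchi automata~\cite{AK22}. Ehlers and Schewe extended it to all $\omega$-regular languages~\cite{ES22}. They assign to every word a \emph{natural color}, and use one minimal co-Büchi automaton for the words of color at least $i$, for each $i$. The resulting chain is called the COCOA of the language. It has several merits:
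\begin{itemize}
\item it is computable in polynomial time from any deterministic parity automaton~\cite{ES22};
\item it can be exponentially smaller than all such automata, even when its members are deterministic~\cite{Ehl26};
\item it can be used in reactive synthesis~\cite{EK24}.
\end{itemize}
Löding and Walukiewicz described minimal co-Büchi automata by congruences and derived a passive learning algorithm~\cite{LW25}. They name two further goals for learning: to reach all $\omega$-regular languages, starting from COCOA, and to learn co-Büchi languages actively, in the style of Angluin. The natural endpoint of this program is an active learner for COCOA. We ask whether such a learner exists, and whether COCOA can be modified to support Boolean operations. Both answers are negative.

\medskip\noindent
\textbf{Contribution 1} \textit{Unless $\Ptime=\NP$, no polynomial-time canonical form that translates efficiently to chains or to nondeterministic Büchi automata is both as succinct as COCOA and polynomially closed under intersection (Theorem~\ref{thm:canon}).}
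\medskip

Ehlers proved that the intersection of two COCOA can require an exponentially larger COCOA~\cite{Ehl26}. That is a statement about natural colors, and one might hope that a better assignment of colors to words avoids the problem. Our theorem covers every assignment that is computable in polynomial time, and normal forms that are not chains at all.

\medskip\noindent
\textbf{Contribution 2} \textit{Unless $\Ptime=\NP$, COCOA cannot be learned in polynomial time from membership and equivalence queries with hypotheses of polynomial size, even if arbitrary chains and nondeterministic Büchi automata are allowed as hypotheses. Unless $\NP=\RP$, randomization does not help (Theorem~\ref{thm:learn}).}
\medskip

So a canonical form that is computable in polynomial time need not lead to a learning algorithm. The theorem applies to every polynomial bound on the hypotheses, and to targets that are prefix-independent.

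Both results come from one construction. To a graph we associate a language that does not depend on any coloring of the graph. A coloring with few colors nevertheless gives a short chain for the language. Conversely, any small chain or Büchi automaton for the language yields a coloring with fairly few colors. The short chain is not canonical, but we can make it canonical by adding words that contain a password. A learner cannot find the password, and a single intersection removes these words again.

The results have limits, which we state at the outset. They are conditional, and they depend on the form of the output: the languages associated with graphs have short LTL formulas, for example. Contribution~2 needs the bound on the size of hypotheses (Remark~\ref{rem:size}). We do not settle passive learning of COCOA. We also make no claim about learning in time polynomial in a larger representation, such as a deterministic parity automaton.

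After a discussion of related work, Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:graphs} connects chains with graph coloring, and Section~\ref{sec:password} turns short chains into COCOA. Sections~\ref{sec:canon} and~\ref{sec:learn} prove the two contributions. Section~\ref{sec:conclusion} lists open questions.

\subsection{Related Work}

The closest results are the exponential lower bounds of Ehlers for Boolean operations on COCOA~\cite{Ehl26}. They are unconditional and concern one normal form. Ours are conditional and concern a whole class of normal forms. Two other canonical models are rerailing automata~\cite{Ehl25} and the layered automata of Casares, Löding and Walukiewicz~\cite{CLW26}. Layered automata can be larger than COCOA, and our theorems do not apply to them as targets. The NP-hardness results in~\cite{Sch10,AE25} concern exact minimization of automata. We need hardness of approximation within every polynomial, for representations that are more succinct.

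Deterministic weak automata are actively learnable in polynomial time~\cite{MP95}. There are also active learners for families of DFAs~\cite{AF16,BLLS25}, which can be exponentially larger than deterministic parity automata. Bohn and Löding showed that active learning of automata with an informative right congruence is as hard as the general problem~\cite{BL21}. Their teacher withholds a part of the target that would reveal its structure, and ours does the same. Protecting a part of an automaton by a password is a classical device~\cite{Ang81}.

Reductions from graph coloring to learning go back to Pitt and Valiant~\cite{PV88}. Hardness within every polynomial was shown for consistent DFAs by Pitt and Warmuth~\cite{PW93}. Alekhnovich et al.~\cite{ABFKP08} amplified coloring gaps by products in order to treat DNF formulas, and we use this idea; see Feldman~\cite{Fel06} for hardness in the presence of membership queries. The gap itself is due to Feige and Kilian~\cite{FK98} and Zuckerman~\cite{Zuc07}. The lists that we use as an intermediate step are the monotone term decision lists of Guijarro, Lavín and Raghavan~\cite{GLR01}. The additional difficulty in our setting is that the target has to be in canonical form, so the reduction cannot simply choose a convenient representation.

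\section{Preliminaries}\label{sec:prelim}

For $w\in\Sigma^\omega$, let $\Inf(w)$ be the set of letters that occur infinitely often in $w$. A \emph{lasso} is a word $uv^\omega$, given by the pair $(u,v)$ with $v\neq\varepsilon$. Its length is $|uv|$. A language $L$ is \emph{prefix-independent} if $w\in L\Leftrightarrow uw\in L$ for all $u$ and $w$.

A \emph{co-Büchi automaton} is a nondeterministic automaton in which every transition has rank $1$ or $2$. A run is accepting if it takes finitely many transitions of rank $1$. The automaton is \emph{history-deterministic} if some strategy, seeing only the input read so far, builds an accepting run on every accepted word. A \emph{Büchi automaton} is a nondeterministic automaton with marked transitions, and its accepting runs take marked transitions infinitely often. DPA stands for deterministic parity automaton.

A \emph{chain} is a non-empty sequence $(A_1,\dots,A_d)$ of co-Büchi automata. The \emph{color} of a word is the largest $i$ such that $A_i$ accepts it, and $0$ if there is none. The chain accepts the words of even color. We require neither that the $A_i$ are history-deterministic nor that their languages decrease. This generality only strengthens the lower bounds.

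The \emph{size} of an automaton or chain is the length of its standard encoding. It is at least the total number of states, and at most polynomial in this number and $|\Sigma|$.

We need the definition of natural colors only for prefix-independent languages. For these, every insertion of a finite word preserves the residual language, and the definition reads as follows.

\begin{defi}[\cite{ES22}]\label{def:home}
Let $L$ be prefix-independent. A word $w$ is \emph{at home} in color $i\geq0$ if there is an infinite set $J$ of positions such that every word $w'$ obtained from $w$ by inserting finite words at the positions in $J$ satisfies one of the following:
\begin{itemize}
\item $w'$ is at home in a color smaller than $i$;
\item $i$ is even and $w,w'\in L$, or $i$ is odd and $w,w'\notin L$.
\end{itemize}
The \emph{natural color} of $w$ is the least color in which it is at home.
\end{defi}

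The \emph{COCOA} of an $\omega$-regular language $L$ is the chain whose $i$-th member is the canonical minimal history-deterministic co-Büchi automaton for the words of natural color at least $i$. We write $\|L\|$ for its size. It is computable in polynomial time from any DPA for $L$~\cite{ES22}.

A \emph{list} over an alphabet $\Gamma$ is a sequence of \emph{rules} $(S,b)$ with $S\subseteq\Gamma$ and $b\in\{\acc,\rej\}$, in which the last rule has $S=\Gamma$. Its value on $I\subseteq\Gamma$ is the $b$ of the first rule with $I\subseteq S$. It accepts the words $w$ for which its value on $\Inf(w)$ is $\acc$.

A list with $N$ rules determines sets $S_1,\dots,S_{2N}$, which we call its \emph{levels}. The set of the $r$-th rule from the end becomes $S_{2r}$ if the rule accepts, and $S_{2r-1}$ if it rejects. All other levels are empty. The list accepts $w$ iff the largest $j$ with $\Inf(w)\subseteq S_j$ is even. Hence a list is a chain of $2N$ automata with one state each.

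Graphs are finite, undirected and without loops. We write $m$ for the number of vertices and $\chi$ for the chromatic number. Our source of hardness is the following theorem.

\begin{thm}[\cite{Zuc07}]\label{thm:zuc}
For every $\epsilon>0$, it is NP-hard to approximate $\chi$ within a factor $m^{1-\epsilon}$.
\end{thm}

For an integer $t\geq2$, call a graph \emph{$t$-thin} if $m\geq2^t$ and $\chi\leq m^{1/t}$.

\begin{cor}\label{cor:zuc}
Suppose that, for some $t\geq 2$, a polynomial-time algorithm colors every sufficiently large $t$-thin graph with at most $\sqrt m$ colors. Then $\Ptime=\NP$. If the algorithm is randomized and succeeds with probability at least $1/2$, then $\NP=\RP$.
\end{cor}
\begin{proof}
Small graphs can be colored optimally. On any other graph, run the algorithm with a clock. If it does not return a proper coloring with at most $\sqrt m$ colors, use $m$ colors. On $t$-thin graphs the approximation ratio is at most $\sqrt m\leq m^{1-1/t}$. On the others it is at most $m/\chi<m^{1-1/t}$. Now apply Theorem~\ref{thm:zuc}. In the randomized case, repetition gives $\NP\subseteq\mathrm{BPP}$, which implies $\NP=\RP$.
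\end{proof}

\section{Chains and Graph Colorings}\label{sec:graphs}

In this section we define the hard languages and show that the size of their chains is governed by the chromatic number. Fix a graph $G=(V,E)$ and an integer $t\geq1$.

\subsection{Definition of the language $L_t(G)$}

The alphabet $\Gamma=V\times\{1,\dots,t\}$ consists of $t$ copies of $V$. For $I\subseteq\Gamma$, put $I_j=\{v:(v,j)\in I\}$.

\begin{defi}
$L_t(G)$ is the set of $w\in\Gamma^\omega$ such that $\Inf(w)_j\notin E$ for all $j\leq t$.
\end{defi}

A word is thus rejected when, in some copy, the vertices that occur infinitely often are exactly the two ends of an edge.

\begin{exa}\label{ex:cycle}
Let $G$ be the cycle $a,b,c,d$ and let $t=1$. The word $a^\omega$ is accepted, $(ab)^\omega$ is rejected, and $(abc)^\omega$ is accepted. Their natural colors are $2$, $1$ and $0$. The natural colors correspond to a list with one accepting rule for each vertex, then one rejecting rule for each edge, and finally $(V,\acc)$.

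The first four rules can be replaced by $(\{a,c\},\acc)$ and $(\{b,d\},\acc)$, one for each class of a coloring. This does not change the language, because an independent set contains no edge. The saving is small here, but it multiplies over the copies.
\end{exa}

\begin{lem}\label{lem:dpa}
For fixed $t$, a DPA for $L_t(G)$ can be computed from $G$ in polynomial time.
\end{lem}
\begin{proof}
For each copy $j$, store the last two distinct vertices $(a,b)$ that were read in this copy, the most recent first. Both entries are initially undefined. On a letter $(v,j)$ with $v\neq a$, the pair becomes $(v,a)$. Call this transition \emph{$j$-new} if $v\neq b$, and a \emph{$j$-swap} if $v=b$ and $\{a,b\}\in E$.

If $|\Inf(w)_j|\geq3$, there are infinitely many $j$-new transitions. Otherwise there are finitely many, and there are infinitely many $j$-swaps exactly if $\Inf(w)_j\in E$. So $w\in L_t(G)$ iff, for every $j$, infinitely many $j$-swaps imply infinitely many $j$-new transitions. This is a deterministic Streett automaton with at most $(m+1)^{2t}$ states and $t$ pairs. The index appearance record~\cite{Saf92} turns it into a DPA, multiplying the number of states by a factor that depends only on $t$.
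\end{proof}

\subsection{From colorings to lists}

\begin{lem}\label{lem:list}
If $G$ has a coloring with $r\geq1$ colors, then $L_t(G)$ is accepted by a list with at most $(|E|+1)(r+1)^t$ rules. In particular, $m^4$ rules suffice if $G$ is $t$-thin.
\end{lem}
\begin{proof}
For $U\subseteq V$, let $B_j(U)=\{(v,i)\in\Gamma: i\neq j\text{ or }v\in U\}$. Then $I\subseteq B_j(U)$ iff $I_j\subseteq U$. We build lists $\Lambda_0,\dots,\Lambda_t$ such that $\Lambda_j$ has value $\acc$ on $I$ iff none of $I_1,\dots,I_j$ is an edge.

The list $\Lambda_0$ has the single rule $(\Gamma,\acc)$. The list $\Lambda_j$ has three parts, in this order:
\begin{enumerate}
\item for each color class $U$, a copy of $\Lambda_{j-1}$ in which every set is intersected with $B_j(U)$;
\item for each edge $e$, the rule $(B_j(e),\rej)$;
\item the list $\Lambda_{j-1}$.
\end{enumerate}

Suppose first that $I_j$ is contained in a color class, and take the first such class $U$. Then $I_j$ is not an edge. No rule in the copies for earlier classes applies to $I$. In the copy for $U$, a rule applies exactly if the original rule does. So $\Lambda_j$ has the same value on $I$ as $\Lambda_{j-1}$, as required.

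Otherwise no rule of the first part applies, and $I_j$ has at least two elements. A rule of the second part then applies iff $I_j$ is an edge. If none does, the third part gives the right value.

The numbers of rules satisfy $N_0=1$ and $N_j=(r+1)N_{j-1}+|E|$. Hence $N_t\leq(|E|+1)(r+1)^t$. For a $t$-thin graph, this is at most $m^2\cdot2^tm\leq m^4$.
\end{proof}

The essential point is that the exponent $4$ does not depend on $t$.

\subsection{From automata to colorings}

For the converse we need more than a lower bound on automata that accept $L_t(G)$. In Section~\ref{sec:learn} we have to react to automata that may be incorrect, and we cannot afford an equivalence test. The next lemma therefore extracts a coloring from every automaton that passes a small number of tests.

\begin{lem}\label{lem:audit}
Let $H$ be a chain or a Büchi automaton over an alphabet containing $\Gamma$, with $n$ states in total. In time polynomial in $m^t$, $t$ and the size of $H$, one can compute one of the following:
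\begin{enumerate}
\item a lasso over $\Gamma$, of length at most $3tn^2$, on which $H$ and $L_t(G)$ disagree;
\item a coloring of $G$ with at most $(n+1)^{1/t}\ln m+1$ colors.
\end{enumerate}
\end{lem}
\begin{proof}
For a tuple $x\in V^t$, let $v_x=(x_1,1)\cdots(x_t,t)$. Then $uv_x^\omega\in L_t(G)$ for all $u\in\Gamma^*$. Two tuples $x,y$ \emph{conflict} if $\{x_j,y_j\}\in E$ for some $j$. In this case
\begin{equation}\label{eq:conflict}
u\,(v_x^a\,v_y^b)^\omega\notin L_t(G)\qquad\text{for all $u\in\Gamma^*$ and $a,b\geq1$.}
\end{equation}
Call a state \emph{reachable} if a word over $\Gamma$ leads to it from an initial state. For each reachable $q$, fix such a word $u_q$ of length less than $n$. We will either find a lasso as in~(1), or partition $V^t$ into at most $n+1$ classes without conflicts.

\smallskip\noindent\emph{Büchi automata.}
If $H$ rejects some $v_x^\omega$, return this lasso. Otherwise, for each $x$, consider the graph on the states with an edge $p\to q$ whenever there is a run on $v_x$ from $p$ to $q$. Mark the edge if some such run takes a marked transition. Since $v_x^\omega$ is accepted, a marked edge lies on a cycle of reachable states. So there are a reachable state $q(x)$ and an exponent $1\leq a(x)\leq n$ such that $v_x^{a(x)}$ labels a loop on $q(x)$ with a marked transition.

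Partition the tuples according to $q(x)$. If $x$ and $y$ conflict and $q(x)=q(y)=q$, then $H$ accepts $u_q(v_x^{a(x)}v_y^{a(y)})^\omega$. By~\eqref{eq:conflict}, we can return this lasso.

\smallskip\noindent\emph{Chains.}
Let $H=(A_1,\dots,A_d)$, with disjoint sets of states. A reachable state of $A_i$ is an \emph{anchor} of $x$ at level $i$ if, for some $1\leq a\leq n$, it lies on a loop labeled $v_x^a$ that has only transitions of rank $2$. Let $i(x)$ be the largest level at which $x$ has an anchor. Fix an anchor $q(x)$ at this level, with exponent $a(x)$. If $x$ has no anchor, put $i(x)=0$, $q(x)=\bot$, $a(x)=1$ and $u_\bot=\varepsilon$.

We claim that
\begin{equation}\label{eq:upper}
\text{a word over $\Gamma$ in which $v_x^n$ occurs infinitely often has color at most $i(x)$.}
\end{equation}
Indeed, an accepting run of $A_i$ on such a word eventually reads an occurrence of $v_x^n$ using only transitions of rank $2$. Two of the $n+1$ states at the boundaries of the copies of $v_x$ are equal. This state is an anchor of $x$, so $i\leq i(x)$.

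The word $u_{q(x)}v_x^\omega$ has color at least $i(x)$ by the choice of $q(x)$, and at most $i(x)$ by~\eqref{eq:upper}. If $i(x)$ is odd, then $H$ rejects this word of $L_t(G)$, and we return it. So assume that all $i(x)$ are even, and partition the tuples according to $q(x)$. Suppose that $x$ and $y$ conflict and $q(x)=q(y)=q$. The word
\[
u_q\,\bigl(v_x^{\,n\,a(x)}\,v_y^{\,a(y)}\bigr)^\omega
\]
has color at least $i(x)$: if $q\neq\bot$, it can be read along the two loops on $q$. By~\eqref{eq:upper}, its color is exactly $i(x)$. So $H$ accepts it, and by~\eqref{eq:conflict} we can return it.

\smallskip\noindent\emph{The coloring.}
Every lasso above has length at most $n+t(n^2+n)\leq3tn^2$. If none was returned, we have a partition of $V^t$ into at most $n+1$ classes without conflicts. Put $\rho=(n+1)^{1/t}$.

Let $U\subseteq V$ be non-empty. Some class contains at least $|U|^t/(n+1)$ tuples from $U^t$. Project these tuples to the $t$ coordinates. Each projection is an independent subset of $U$, and the product of their sizes is at least $|U|^t/(n+1)$. Hence one of them has at least $|U|/\rho$ elements. Give it a fresh color, remove it from $U$, and repeat, starting from $U=V$. After $r$ rounds, at most $me^{-r/\rho}$ vertices remain. Thus $\rho\ln m+1$ colors suffice.

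All steps are reachability computations or searches through tuples and pairs of tuples, which gives the time bound.
\end{proof}

We call this procedure the \emph{audit}, and say that $H$ \emph{passes} if the audit returns a coloring. If $H$ agrees with $L_t(G)$ on $\Gamma^\omega$, then it passes. All our hardness proofs end with the following lemma.

\begin{lem}\label{lem:finish}
Let $C\geq1$ be an integer and $t=4C$. Suppose that a polynomial-time algorithm, given a sufficiently large $t$-thin graph, produces a chain or Büchi automaton that has fewer than $m^C$ states and passes the audit. Then $\Ptime=\NP$. If the algorithm is randomized and succeeds with probability at least $1/2$, then $\NP=\RP$.
\end{lem}
\begin{proof}
Since $t$ is fixed, the audit takes polynomial time. It returns a coloring with at most $m^{1/4}\ln m+1$ colors, which is at most $\sqrt m$ for large $m$. Apply Corollary~\ref{cor:zuc}.
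\end{proof}

\section{Making a List Canonical}\label{sec:password}

The list of Lemma~\ref{lem:list} is short, but its colors are not the natural ones. We now show that the colors of \emph{every} list become natural once suitable words over additional letters are added to the language.

Fix a list over $\Gamma$ with levels $S_1,\dots,S_k$. Let $\Sigma=\Gamma\cup\{0,1,\#\}$ with three new letters, and fix a \emph{password} $\pi\in\{0,1\}^\ell$ with $\ell\geq1$. For $1\leq j\leq k$, the \emph{jump} to $j$ is the word
\[
z_j=\#\,\pi\,0^j\,\#.
\]

\begin{defi}
For $1\leq i\leq k$, the deterministic labeled graph $D_i$ has \emph{main states} $q_i,\dots,q_k$ and auxiliary states $p_0,\dots,p_\ell,r_1,\dots,r_k$. Its edges are:
\begin{itemize}
\item a loop on $q_j$ for every letter of $S_j$, and an edge labeled $\#$ from $q_j$ to $p_0$, for $j\geq i$;
\item a path through $p_0,\dots,p_\ell,r_1,\dots,r_k$ labeled $\pi0^k$;
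\item an edge labeled $\#$ from $r_j$ to $q_j$, for $j\geq i$.
\end{itemize}
Let $K_i$ be the set of words with a suffix that labels an infinite path of $D_i$. Let $c(w)$ be the largest $i$ with $w\in K_i$, and $0$ if there is none. The \emph{completion} of the list is $M_\pi=\{w\in\Sigma^\omega: c(w)\text{ is even}\}$.
\end{defi}

The language $M_\pi$ is prefix-independent. Each $D_i$ is strongly connected and contains $D_{i+1}$ as a subgraph, so $K_1\supseteq\dots\supseteq K_k$. Moreover,
\begin{equation}\label{eq:jump}
\text{$z_j$ labels a path of $D_i$ iff $j\geq i$.}
\end{equation}
To see this, observe that the first $\#$ of $z_j$ must lead to $p_0$, because a main state cannot read $0$ or $1$. The path then reaches $r_j$, where the last $\#$ is available iff $j\geq i$.

Without the password, one sees only the list.

\begin{lem}\label{lem:visible}
Let $w\in\Sigma^\omega$.
\begin{enumerate}
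\item If $\Inf(w)\subseteq\Gamma$, then $w\in M_\pi$ iff the list has value $\acc$ on $\Inf(w)$.
\item If $\Inf(w)\not\subseteq\Gamma$ and $\#\pi$ occurs only finitely often in $w$, then $w\in M_\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
An infinite path with labels in $\Gamma$ stays in one main state. So in case~(1), $c(w)$ is the largest $j$ with $\Inf(w)\subseteq S_j$. An infinite path with infinitely many labels outside $\Gamma$ leaves the main states infinitely often, and reads $\#\pi$ each time. So in case~(2), $c(w)=0$.
\end{proof}

With the password, the levels of the list become natural colors.

\begin{prop}\label{prop:natural}
The natural color of $w$ with respect to $M_\pi$ is $c(w)$. The COCOA of $M_\pi$ has $k$ members, each with at most $2k+\ell+1$ states.
\end{prop}
\begin{proof}
We first show that $w$ is at home in $i=c(w)$, by induction on $i$. It suffices to choose $J$ so that every word $w'$ obtained by insertions satisfies $c(w')\leq i$. For if $c(w')<i$, then $w'$ is at home in a smaller color by induction. And if $c(w')=i$, then the second alternative of Definition~\ref{def:home} holds.

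For $i=k$, any $J$ will do. For $i<k$, no suffix of $w$ labels an infinite path of $D_{i+1}$. By König's lemma, every suffix has a finite prefix that labels no path of $D_{i+1}$. Cut $w$ into infinitely many such factors, and let $J$ consist of the cutting points. Insertions at $J$ leave the factors intact. Hence $w'\notin K_{i+1}$, and so $c(w')\leq i$.

Next we show that no word $w$ is at home in a color $i<c(w)$. Otherwise, take a counterexample with $i$ least, and let $J$ be its set of positions. Since $w\in K_{i+1}$, a suffix of $w$ labels an infinite path of $D_{i+1}$. At every position of $J$ within this suffix, insert the label of a cycle of $D_{i+1}$ that starts in the current state of the path and contains the factor $z_{i+1}$. Such a cycle exists by~\eqref{eq:jump} and strong connectivity. Insert the empty word at the other positions of $J$.

The resulting word $w'$ lies in $K_{i+1}$ and contains $z_{i+1}$ infinitely often. By~\eqref{eq:jump}, $c(w')=i+1$. By the choice of $i$, the word $w'$ is not at home in a color smaller than $i$. The second alternative of Definition~\ref{def:home} also fails, because $w'\in M_\pi$ iff $i$ is odd. This is a contradiction.

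So $K_i$ is the set of words of natural color at least $i$, and it remains to bound its minimal automaton. Give rank $2$ to the edges of $D_i$, and add a transition of rank $1$ between any two states on every letter. This automaton has at most $2k+\ell+1$ states and accepts the prefix-independent language $K_i$ from each of them. Its transitions of rank $2$ are deterministic. It is therefore semantically-deterministic, unsafe-saturated and safe-deterministic in the sense of~\cite[Section~2]{LW25}. It is shown there, following~\cite{KS15}, that these three properties imply history-determinism.
\end{proof}

\begin{cor}\label{cor:small}
There is an absolute constant $c_0$ with the following property. For every $t\geq 2$ and every $t$-thin graph $G$, there is a list for $L_t(G)$ whose completion satisfies $\|M_\pi\|\leq m^{c_0}$ for all $\pi\in\{0,1\}^m$.
\end{cor}
\begin{proof}
Use Lemma~\ref{lem:list} and Proposition~\ref{prop:natural}, with $k\leq2m^4$, $\ell=m$ and $|\Sigma|=tm+3\leq m^2+3$.
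\end{proof}

\section{Canonization}\label{sec:canon}

We start with minimization. The COCOA of a language need not be its smallest chain, and the next theorem shows that no efficient procedure comes close to the smallest one.

\begin{thm}\label{thm:min}
Let $p$ be a polynomial. Suppose that a polynomial-time algorithm converts every DPA into an equivalent chain or Büchi automaton of size at most $p(s)$, where $s$ is the size of the smallest equivalent chain. Then $\Ptime=\NP$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:list}, there is a constant $C$ such that $p(s)<m^C$ for the language $L_t(G)$ of every $t$-thin graph. This constant depends on $p$ but not on $t$. Put $t=4C$ and apply the algorithm to the DPA of Lemma~\ref{lem:dpa}. The result accepts $L_t(G)$, so it passes the audit. Lemma~\ref{lem:finish} applies.
\end{proof}

A canonical form need not be minimal, so this theorem alone does not exclude a satisfactory one. Section~\ref{sec:password} closes the gap: succinctness and closure under intersection together force a canonical form to be small whenever there is a short list.

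\begin{defi}
A \emph{canonical form} is a map that assigns to each $\omega$-regular language $L$ a finite string $\can(L)$, and that is computable in polynomial time from any DPA for $L$. It is \emph{translatable} if a chain or a Büchi automaton for $L$ is computable in polynomial time from $\can(L)$.
\end{defi}

COCOA are a translatable canonical form. So is every other choice of a canonical chain that can be computed in polynomial time. Nondeterministic parity, Rabin and Muller automata convert to Büchi automata in polynomial time, and so do saturated families of DFAs~\cite{ABF18}. Rerailing automata accept according to the largest color of a run~\cite{Ehl25}, and hence convert to chains. A canonical form that yields any of these representations is translatable.

\begin{thm}\label{thm:canon}
Unless $\Ptime=\NP$, there is no translatable canonical form for which some polynomial $p$ satisfies both of the following, for all $\omega$-regular $L,L'$ over a common alphabet:
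\begin{enumerate}
\item $|\can(L)|\leq p(\|L\|)$;
\item $|\can(L\cap L')|\leq p(|\can(L)|+|\can(L')|)$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that such a form exists, and assume that $p$ is increasing. Let $G$ be $t$-thin, and take $M_\pi$ from Corollary~\ref{cor:small}, for an arbitrary password. Regard $\Gamma^\omega$ and $L_t(G)$ as languages over $\Sigma$. By Lemma~\ref{lem:visible},
\[
L_t(G)=M_\pi\cap\Gamma^\omega .
\]
We have $\|M_\pi\|\leq m^{c_0}$. The language $\Gamma^\omega$ has a DPA with two states, so $\|\Gamma^\omega\|$ is polynomial in $|\Sigma|\leq m^2+3$. By~(1) and~(2), the length of $\can(L_t(G))$ is bounded by a polynomial in $m$ that does not depend on $t$. Its translation therefore has fewer than $m^C$ states, for a constant $C$ that does not depend on $t$.

Put $t=4C$. Given $G$, compute the DPA of Lemma~\ref{lem:dpa} and add a rejecting sink for the three new letters. Compute its canonical form and translate it. This takes polynomial time, and the result passes the audit. Lemma~\ref{lem:finish} applies.
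\end{proof}

The algorithm in this proof never constructs $M_\pi$, which depends on an unknown coloring, and never performs the intersection. Accordingly, condition~(2) concerns only sizes. The theorem holds even if no algorithm for intersection is required.

\section{Active Learning}\label{sec:learn}

A learner receives an alphabet $\Sigma$ and a number $s$. It interacts with a teacher for an unknown language $L\subseteq\Sigma^\omega$ with $\|L\|\leq s$. In a \emph{membership query} it presents a lasso and is told whether the lasso is in $L$. In an \emph{equivalence query} it presents a \emph{hypothesis}, which is a chain or a Büchi automaton. The teacher either confirms that the hypothesis accepts $L$, or returns a lasso on which the two disagree.

\begin{defi}\label{def:efficient}
A deterministic learner is \emph{efficient} if there is an increasing polynomial $p$ such that the following hold for every target and every teacher:
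\begin{itemize}
\item at every moment, the time used is at most $p(s+\lambda)$, where $\lambda$ is the length of the longest counterexample received so far;
\item every hypothesis has size at most $p(s)$;
\item some hypothesis is eventually confirmed.
\end{itemize}
A randomized learner is efficient if, for every target and teacher, these conditions hold with probability at least $2/3$.
\end{defi}

Angluin's algorithm satisfies the analogous conditions for DFAs, with hypotheses no larger than the target. Giving $s$ to the learner only makes its task easier.

\begin{thm}\label{thm:learn}
If there is an efficient deterministic learner for COCOA, then $\Ptime=\NP$. If there is an efficient randomized learner, then $\NP=\RP$. Both statements hold already for prefix-independent targets.
\end{thm}

The idea is to act as a teacher for $M_\pi$ without knowing the coloring or the password. Membership queries can be answered because the learner does not guess the password. Equivalence queries are answered by the audit. The learner must produce a small hypothesis that passes the audit before it sees any word containing the password.

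\begin{proof}
Let $p$ be the polynomial of the learner. Choose an integer $C\geq1$ with $p(m^{c_0})<m^C$ for all $m\geq2$, and put $t=4C$. Given a graph $G$, let
\[
s=m^{c_0},\qquad T=p\bigl(s+3t\,p(s)^2\bigr).
\]
The number $T$ is polynomial in $m$.

\smallskip\noindent\emph{The simulation.}
Run the learner on $\Sigma=\Gamma\cup\{0,1,\#\}$ and $s$, for at most $T$ steps. Treat its queries as follows.
\begin{itemize}
\item Consider a membership query $uv^\omega$. If $v\in\Gamma^+$, answer yes iff $v^\omega\in L_t(G)$. Otherwise answer yes.
\item Consider an equivalence query $H$. If its size exceeds $p(s)$, give up. Otherwise run the audit. If the audit returns a lasso, give it to the learner as a counterexample. If $H$ passes, stop and output $H$.
\end{itemize}
This takes polynomial time and uses only $G$. Any output has fewer than $m^C$ states and passes the audit. By Lemma~\ref{lem:finish}, it suffices to show that there is an output whenever $G$ is $t$-thin and large. In the randomized case we need this with probability at least $1/2$.

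\smallskip\noindent\emph{Comparison with true teachers.}
Let $G$ be $t$-thin, and fix the list from Corollary~\ref{cor:small}. For each $\pi\in\{0,1\}^m$ we define a teacher $\tau_\pi$ for the target $M_\pi$, which satisfies $\|M_\pi\|\leq s$. It answers membership queries truthfully. On an equivalence query it returns the lasso found by the audit if there is one, and otherwise gives some fixed correct answer. This is a valid teacher, because $M_\pi$ and $L_t(G)$ agree on $\Gamma^\omega$.

Consider an interaction with $\tau_\pi$ in which the three conditions of Definition~\ref{def:efficient} hold. The confirmed hypothesis passes the audit, so there is a first hypothesis that passes. All earlier counterexamples come from the audit and have length at most $3t\,p(s)^2$. Hence this first passing hypothesis is presented within $T$ steps.

Now fix the random choices of the learner, if any. The simulation is then determined, and it does not depend on $\pi$. Call $\pi$ \emph{exposed} if the simulation contains a membership query $uv^\omega$ such that $\#\pi$ occurs in $v^\omega$. Each occurrence of $\#$ in $v$ exposes at most one password. The queries have total length at most $T$, so at most $T$ passwords are exposed.

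If $\pi$ is not exposed, then by Lemma~\ref{lem:visible} all membership answers in the simulation are correct for $M_\pi$. The simulation then coincides with the interaction with $\tau_\pi$ for as long as it runs. If moreover that interaction satisfies the three conditions, the simulation reaches a passing hypothesis and outputs it.

For a deterministic learner, some password is not exposed as soon as $2^m>T$. So the simulation has an output. For a randomized learner, choose $\pi$ uniformly and independently of the learner's random choices. The simulation has an output with probability at least $2/3-T/2^m$, which is at least $1/2$ for large $m$.
\end{proof}

\begin{rem}
The theorem remains true if the learner may give the period $v$ of a membership query by a straight-line program, and so ask about exponentially long words. The set of letters of $v$ is computable from the program, so the simulation can answer. Every factor of length $m+1$ of a word generated by a program with binary rules crosses the boundary between the two halves of some rule. A program with $g$ rules therefore gives at most $gm$ such factors. If $|v|>m$, apply this to $vv$; otherwise $v^\omega$ has at most $m$ such factors. Again only polynomially many passwords are exposed.
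\end{rem}

\begin{rem}\label{rem:size}
The counterexamples of the audit grow with the hypothesis. A learner without the second condition of Definition~\ref{def:efficient} could try to use larger and larger hypotheses to force long counterexamples, and thereby gain running time. Our proof says nothing about such learners.
\end{rem}

For lists themselves this issue does not arise, since an example is just a set of letters. With one variable per letter, expressing that the letter is absent, lists are exactly the monotone term decision lists of~\cite{GLR01}.

\begin{cor}
Unless $\Ptime=\NP$, monotone term decision lists cannot be learned in polynomial time from membership and equivalence queries with such lists as hypotheses.
\end{cor}
\begin{proof}
Take the list of Lemma~\ref{lem:list} as the target. A membership query $I$ is answered by checking whether some $I_j$ is an edge. A hypothesis is a chain, so it can be audited. If the audit returns a lasso $w$, then $\Inf(w)$ is a counterexample. For $t$-thin graphs the target has at most $m^4$ rules over at most $m^2$ letters. So the learner presents a passing hypothesis within a polynomial number of steps that does not depend on $t$. This also bounds the number of states of the hypothesis, and Lemma~\ref{lem:finish} applies.
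\end{proof}

\section{Conclusion}\label{sec:conclusion}

COCOA have an efficient canonization procedure, but under standard assumptions they lack the other two properties that make DFAs convenient. They have no efficient active learner, and no translatable canonical form combines their succinctness with polynomial intersections. The two facts have the same cause. A COCOA can be small because of words that a learner never sees and that an intersection may remove. Without these words, finding a small representation is as hard as coloring a graph.

Several questions remain. A characteristic sample can contain the password, so our method does not apply to passive learning of COCOA. We also do not know whether COCOA can be learned with unrestricted hypotheses, for instance alternating automata. Finally, Theorem~\ref{thm:canon} uses the full succinctness of COCOA. It would be very interesting to know whether some canonical form that is only as succinct as deterministic parity automata can be polynomially closed under the Boolean operations.

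\end{document}
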